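\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathtools,amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bc}{\beta_{\mathrm{c}}}
\newcommand{\Is}{I_{\mathrm{strong}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cauchy}{Cauchy}
\DeclareMathOperator{\sgn}{sgn}

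\begin{document}
\title[Signed averages and Cauchy white noise]{Additive-multiplicative stochastic heat equations, signed averages, and Cauchy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunlap and Mukherjee showed that, in strong disorder, positive fixed-time averages of the stationary additive-multiplicative stochastic heat equation are Cauchy distributed, and asked about averages with mixed signs. We prove that, above the critical noise strength, the average against any signed space-time measure is Cauchy up to an error bounded by a power of its largest mass in a unit cube. The scale parameter is a seminorm of the measure, which also gives the exact tail. It follows that the solution converges at large scales to Cauchy white noise, with an intensity that depends on neither the dimension nor the noise covariance. The error cannot be dropped. For white noise, an average is exactly Cauchy only if the measure has one sign. For smooth noise on $\R^d$, a mixed-sign combination of fixed-time values is Cauchy for at most one strong-disorder noise strength.
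\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $\X$ be $\R^d$ or $(\R/\Z)^d$. Let $\dif U$ and $\dif V$ be independent centered Gaussian noises on $\R\times\X$, each with covariance $\delta(t-t')R(x-x')$. We keep the standing hypothesis of \cite{DM24}.

\begin{assumption}
Either the covariance is $R=\phi*\phi$ for a smooth, compactly supported, nonzero $\phi\ge0$ (\emph{smooth noise}), or $d=1$ and $R=\delta$ (\emph{white noise}).
\end{assumption}

For $\alpha,\beta>0$, the additive-multiplicative stochastic heat equation is
\begin{equation}\label{eq:SPDE}
\dif v_t(x)=\tfrac12\Delta v_t(x)\,\dif t+\beta v_t(x)\,\dif U_t(x)+\alpha\,\dif V_t(x).
\end{equation}
Dunlap and Mukherjee \cite[Theorem~1.2]{DM24} proved that the solution started from $0$ at time $-T$ converges, as $T\to\infty$, to a space-time stationary solution $\tilde v$. Its law is governed by the solution $u^{(T)}$ of the multiplicative equation ($\alpha=0$) started from $1$ at time $-T$. The strong disorder regime $\Is$ is the set of $\beta$ for which $u_0^{(T)}(0)\to0$ almost surely. It is a half-line, and its endpoint $\bc$ is zero unless $\X=\R^d$ with $d\ge3$ \cite[Proposition~1.3]{DM24}. For $\beta\in\Is$, \cite[Theorem~1.5]{DM24} states that
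\begin{equation}\label{eq:DM}
\sum_{i=1}^n\gamma_i\tilde v_0(x_i)\sim\Cauchy(\alpha/\beta)\qquad\text{if }\gamma_i\ge0\text{ and }\sum_i\gamma_i=1,
\end{equation}
where $\Cauchy(c)$ is the law with characteristic function $\e^{-c|\lambda|}$.

The proof of \eqref{eq:DM} needs the sign condition, as does the similar identity of Pillai and Meng \cite{PM16} for ratios of Gaussians. In \cite[Remark~1.6]{DM24} the authors predict that the Cauchy law fails for mixed signs, and ask whether the statistics are nevertheless universal in some way. We know of no subsequent work on either point. Our results are as follows.
\begin{itemize}
\item Theorem~\ref{thm:main} extends \eqref{eq:DM} to signed measures on space-time. The extension is exact for measures of one sign and holds with a power-law error in general.
\item Theorem~\ref{thm:scaling} answers the universality question. Spread-out signed averages are asymptotically Cauchy, however their signs are arranged, and the large-scale limit of $\tilde v$ is Cauchy white noise.
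\item Theorem~\ref{thm:not} proves the predicted failure of the exact Cauchy law. It does so completely for white noise, and up to one possible value of $\beta$ for smooth noise.
\end{itemize}

\subsection{Main results}
Let $\M$ be the space of compactly supported finite signed measures on $\R\times\X$. For $\mu\in\M$, put
\[
m_\mu=\mu(\R\times\X),\qquad\|\mu\|=|\mu|(\R\times\X),\qquad\|\mu\|_\loc=\sup_z|\mu|\big(z+[0,1]^{1+d}\big).
\]
We write $\tilde v(\mu)=\int\tilde v\,\dif\mu$, which is well defined by Lemma~\ref{lem:gauss}. The Cauchy scale will be given by
\begin{equation}\label{eq:norm}
\|\mu\|_\beta=\lim_{T\to\infty}\E\Big|\int u_t^{(T)}(x)\,\mu(\dif t,\dif x)\Big|.
\end{equation}
The integral is a martingale in $T$, so the limit exists. It is a translation-invariant seminorm with $|m_\mu|\le\|\mu\|_\beta\le\|\mu\|$. We call $\mu$ \emph{mixed} if neither $\mu\ge0$ nor $\mu\le0$.

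\begin{thm}\label{thm:main}
Let $\alpha>0$, $\beta\in\Is$ and $\mu\in\M$.
\begin{enumerate}
\item\label{enu:exact} If $\mu$ is not mixed, then $\tilde v(\mu)\sim\Cauchy(\alpha\|\mu\|/\beta)$.
\item\label{enu:tail} We have $\lim_{r\to\infty}r\,\PP(|\tilde v(\mu)|>r)=\frac{2\alpha}{\pi\beta}\|\mu\|_\beta$, and this is zero only if $\tilde v(\mu)=0$ a.s.
\item\label{enu:approx} If $\beta>\bc$, there are $C<\infty$ and $\delta>0$, not depending on $\mu$, such that
\begin{equation}\label{eq:main}
\Big|\E\,\e^{\ii\tilde v(\mu)}-\exp\Big\{-\frac\alpha\beta\|\mu\|_\beta\Big\}\Big|\le C\,\|\mu\|\,\|\mu\|_\loc^{\delta}.
\end{equation}
\end{enumerate}
\end{thm}

The substance of the theorem is \eqref{eq:main}. Part~(\ref{enu:exact}) is the argument of \cite{DM24} with several times allowed. Part~(\ref{enu:tail}) reduces to a known fact about the tail of the quadratic variation of a continuous martingale \cite{AGY80,Tak99}.

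\begin{thm}\label{thm:scaling}
Let $\alpha>0$ and $\beta>\bc$.
\begin{enumerate}
\item\label{enu:deloc} If $\mu_n\in\M$ satisfy $\sup_n\|\mu_n\|<\infty$, $\|\mu_n\|_\loc\to0$ and $\|\mu_n\|_\beta\to c$, then $\tilde v(\mu_n)$ converges in law to $\Cauchy(\alpha c/\beta)$.
\item\label{enu:white} Let $E\ne\{0\}$ be a coordinate subspace of $\R\times\R^d$, or the time axis if $\X$ is a torus. Let $A_n$ be diagonal maps of $E$ whose diagonal entries tend to $\infty$, at any rates. Then
\[
\lim_{n\to\infty}\E\exp\Big\{\ii\int_Ef(z)\,\tilde v(A_nz)\,\dif z\Big\}=\exp\Big\{-\frac\alpha\beta\int_E|f(z)|\,\dif z\Big\}\qquad\text{for all }f\in\mathcal C_{\mathrm c}(E).
\]
That is, $\tilde v(A_n\,\cdot)$ converges in finite-dimensional distributions to Cauchy white noise on $E$ with intensity $\alpha/\beta$.
\end{enumerate}
\end{thm}

The third theorem shows that an error term in \eqref{eq:main} is necessary. Here ``Cauchy'' means Cauchy with any parameter.

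\begin{thm}\label{thm:not}
Let $\alpha>0$.
\begin{enumerate}
\item\label{enu:notwhite} For white noise, every $\beta>0$ and every mixed $\mu\in\M$, the variable $\tilde v(\mu)$ is not Cauchy. Moreover $\E\,\e^{\ii\tilde v(\mu)}<\exp\{-\alpha\|\mu\|_\beta/\beta\}$.
\item\label{enu:notsmooth} For smooth noise, let $x_1,\dots,x_n\in\X$ satisfy $R(x_i-x_j)<R(0)$ for $i\ne j$, and let $\gamma_1,\dots,\gamma_n$ be nonzero and not all of one sign.
\begin{enumerate}
\item The sum $\sum_i\gamma_i\tilde v_0(x_i)$ is Cauchy for at most one $\beta\in\Is$.
\item It is Cauchy for no $\beta\in\Is$ if $R(x_i-x_j)=0$ whenever $\gamma_i\gamma_j<0$.
\item For every $\beta\in\Is$, the variable $\tilde v_0(x_1)-\eps\tilde v_0(x_2)$ is not Cauchy when $\eps>0$ is small enough. Hence $(\tilde v_0(x_i))_{i\le n}$ is never jointly Cauchy.
\end{enumerate}
\end{enumerate}
\end{thm}

On $\R^d$, the condition $R(x_i-x_j)<R(0)$ says only that the points are distinct. On a torus it says that $x_i-x_j$ is not a period of the noise. It cannot be omitted, since otherwise $\tilde v_0(x_i)=\tilde v_0(x_j)$.

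\begin{rem}
Two cases are left open. We do not exclude the one exceptional $\beta$ in Theorem~\ref{thm:not}(\ref{enu:notsmooth})(a), which may depend on the points and coefficients. Also, the condition $\beta>\bc$ covers all $\beta>0$ on tori and for $d\le2$, but on $\R^d$ with $d\ge3$ it would miss the endpoint if $\bc\in\Is$. The endpoint is known to have weak disorder for the lattice polymer \cite{JL24,JL25} and for a family of polynomially decaying covariances \cite{HXX26}.
\end{rem}

\subsection{Origin of the Cauchy approximation}
Given $U$, the variable $\tilde v(\mu)$ is Gaussian, with variance proportional to the total quadratic variation of the martingale $M$ in \eqref{eq:norm}. The mechanism found in \cite[Proposition~1.9]{DM24} can be put as follows.

\begin{prop}\label{prop:levy}
If $X$ is a nonnegative continuous martingale that starts at a constant $x_0$ and tends to $0$, then $\E\,\e^{-\lambda^2[X]_\infty/2}=\e^{-\lambda x_0}$ for all $\lambda\ge0$.
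\end{prop}
\begin{proof}
The local martingale $\exp\{-\lambda X_t-\lambda^2[X]_t/2\}$ is bounded.
\end{proof}

For mixed $\mu$ the martingale $M$ need not keep its sign. We apply Proposition~\ref{prop:levy} instead to the smallest martingale $Y\ge|M|$, the Krickeberg majorant, which starts at $\|\mu\|_\beta$. It then remains to compare $[Y]_\infty$ with $[M]_\infty$. A locally small measure accumulates quadratic variation mainly on the rare event that its mass grows by a large factor. We show that on this event the solutions issued from different parts of $\mu$ become nearly proportional, which fixes the sign of $M$.

The key estimate, Proposition~\ref{prop:memory}, bounds a moment of order \emph{greater} than $1/2$ of the exterior product of two solutions. It plays the part that projective contraction plays for finite-dimensional affine recursions \cite{GLP16}.

\subsection*{Organization of the paper}
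Section~\ref{sec:mart} introduces the martingales and proves the first two parts of Theorem~\ref{thm:main}. Section~\ref{sec:pairs} contains two estimates on pairs of solutions. These yield \eqref{eq:main} and Theorem~\ref{thm:scaling} in Section~\ref{sec:approx}. Theorem~\ref{thm:not} is proved in Section~\ref{sec:not}. Appendix~\ref{sec:decay} adapts a theorem of Junk and Lacoin to our setting.

\section{The multiplicative problem and its martingales}\label{sec:mart}

Since $\tilde v$ is linear in $\alpha$, we take $\alpha=\beta$ from now on and write $\Phi(\mu)=\E\,\e^{\ii\tilde v(\mu)}$. Constants $c,C\in(0,\infty)$ may depend on $\beta$, $R$ and $\X$. We always assume $\beta\in\Is$.

We also reverse time, in the noises and in $\mu$, without changing notation. The Duhamel formula for $\tilde v$ \cite[Section~5]{DM24} becomes
\begin{equation}\label{eq:duhamel}
\tilde v(z)=\beta\int_s^\infty\!\!\int_\X K_{s,t}(x,y)\,\dif V_t(y),\qquad z=(s,x).
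\end{equation}
Here $K_{s,t}(x,y)$ is the Green's function, from $(s,x)$ to $(t,y)$, of the multiplicative equation driven by the reversed noise $U$. Let $(\F_t)$ be the filtration of $U$ and $G$ the heat kernel. We use the following standard facts; see \cite{AJRS22,BC95} and \cite[Section~2]{DM24}.
\begin{itemize}
\item[(K1)] $K$ is strictly positive and continuous on $\{s<t\}$, satisfies the Chapman--Kolmogorov equation, and has mean $G_{t-s}(x-y)$. The kernel $K_{s,t}$ depends only on the noise in $[s,t]$.
\item[(K2)] For $s<t$ and $\kappa>0$, almost surely $\sup_{x,y}\e^{-\kappa(|x|+|y|)}K_{s,t}(x,y)/G_{t-s}(x-y)<\infty$.
\item[(K3)] Let $X,X'$ be independent Brownian motions from $(s,x)$ and $(s',x')$, with $s\le s'<t$. Let $H=\int_{s'}^tR(X_r-X'_r)\,\dif r$, a local time if $R=\delta$. Then $\mathrm E\,\e^{2\beta^2H}\le C\e^{C(t-s')}$, and for bounded $f$,
\[
\E\iint f(y,y')K_{s,t}(x,y)K_{s',t}(x',y')\,\dif y\,\dif y'=\mathrm E\big[f(X_t,X'_t)\,\e^{\beta^2H}\big].
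\]
\end{itemize}

For $z=(s,x)$ and $t>s$, set $\rho_t^z=K_{s,t}(x,\cdot)$ and $M_t^z=\int\rho^z_t$. For $t\le s$, set $\rho^z_t=0$ and $M^z_t=1$. If $\mu$ is a finite signed measure whose support is bounded in time, put $\rho^\mu=\int\rho^z\mu(\dif z)$ and $M^\mu=\int M^z\mu(\dif z)$. By \cite[Proposition~3.1]{DM24} and the stochastic Fubini theorem, $M^\mu$ is a continuous square-integrable martingale with initial value $m_\mu$, and
\begin{equation}\label{eq:QV}
\dif M_t^\mu=\beta\int_\X\rho_t^\mu(y)\,\dif U_t(y),\qquad\dif[M^\mu,M^\nu]_t=\beta^2\langle\rho^\mu_t,\rho^\nu_t\rangle_R\,\dif t,
\end{equation}
where $\langle f,g\rangle_R=\iint R(x-y)f(x)g(y)\,\dif x\,\dif y$. Because $R\ge0$,
\begin{equation}\label{eq:dom}
|\dif[M^\mu,M^\nu]|\le\dif[M^{|\mu|},M^{|\nu|}].
\end{equation}
In this notation $\|\mu\|_\beta=\sup_t\E|M^\mu_t|$.

The Markov property reads $M^\mu_T=M_T^{\mu_t}$ for $T\ge t$, where
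\[
\mu_t=\delta_t\otimes\rho^\mu_t(y)\dif y+\mu|_{[t,\infty)\times\X}
\]
is $\F_t$-measurable and has total mass $M_t^\mu$. It also holds at stopping times. Consequently
\begin{equation}\label{eq:harm}
\|\mu\|_\beta=\E\|\mu_t\|_\beta\le\E\|\mu_t\|.
\end{equation}
Strict positivity of $K$ and Scheff\'e's lemma, respectively, now give
\begin{equation}\label{eq:cont}
\|\mu\|_\beta<\|\mu\|\ \text{ for mixed }\mu,\qquad\lim_{x\to0}\|\delta_{(0,x)}-\delta_{(0,0)}\|_\beta=0.
\end{equation}
For $\nu,\nu'\ge0$, the Markov property and (K3) give
\begin{equation}\label{eq:onestep}
\E[M^\nu_{t'}M^{\nu'}_{t'}\mid\F_t]\le CM_t^\nu M_t^{\nu'},\qquad t\le t'\le t+1.
\end{equation}
Let $\mathcal P$ be the set of probability measures on $\{0\}\times[0,1]^d$.

\begin{lem}\label{lem:ext}
As $t\to\infty$, $\sup_{\nu\in\mathcal P}\E[1\wedge M_t^\nu]\to0$, and $M^\mu_t\to0$ a.s.\ for every $\mu\in\M$.
\end{lem}
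\begin{proof}
Move the mass of $\nu$ to the nearest points of a fine finite net. By \eqref{eq:cont}, this changes $M_t^\nu$ by a small amount in $L^1$, uniformly in $t$ and $\nu$. The result is at most the maximum of $M_t^z$ over the net, which tends to $0$. For the second claim, apply the Markov property at a time $t_0$ after the support of $\mu$. Split $\mu_{t_0}$ into its restrictions to finitely many unit cubes and a remainder of small total variation. This gives convergence to $0$ in probability, and an $L^1$-bounded martingale converges almost surely.
\end{proof}

\begin{lem}\label{lem:gauss}
For $\mu\in\M$, a jointly measurable version of $\tilde v$ is a.s.\ $|\mu|$-integrable, and
\begin{equation}\label{eq:Phi}
\Phi(\mu)=\E\exp\{-\tfrac12[M^\mu]_\infty\}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:duhamel} and \eqref{eq:QV}, given $U$ the field $\tilde v$ is centered Gaussian with covariance $[M^z,M^{z'}]_\infty$. So it suffices to prove that $\int[M^z]_\infty^{1/2}\,|\mu|(\dif z)<\infty$ a.s. Take $t_0$ after the support of $\mu$. Then $\rho^z_{t_0+1}\le a(z)\rho^*$, where
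\[
a(z)=\int\rho^z_{t_0}(x)\e^{|x|}\,\dif x,\qquad\rho^*(y)=\sup_x\e^{-|x|}K_{t_0,t_0+1}(x,y).
\]
By (K2), $\rho^*$ is integrable. The mass of the solution started from $\rho^*$ at time $t_0+1$ is, given $\F_{t_0+1}$, a nonnegative martingale, so its total quadratic variation $Q^*$ is finite. We have $[M^z]_\infty\le[M^z]_{t_0+1}+a(z)^2Q^*$. Since $\E[M^z]_{t_0+1}$ and $\E a(z)$ are bounded on the support of $\mu$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{enu:exact}) and (\ref{enu:tail})]
Part (\ref{enu:exact}) follows from the two lemmas and Proposition~\ref{prop:levy}. For part (\ref{enu:tail}), let $L$ be the local time of $M=M^\mu$ at $0$. Apply the It\^o--Tanaka formula to $\exp\{-\lambda|M_t|-\lambda^2[M]_t/2\}$, take expectations and let $t\to\infty$. This gives
\[
\Phi(\lambda\mu)=\e^{-\lambda|m_\mu|}-\lambda\,\E\int\e^{-\lambda^2[M]_t/2}\,\dif L_t,\qquad\lambda>0.
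\]
Since $\E|M_t|=|m_\mu|+\E L_t$, monotone convergence yields
\begin{equation}\label{eq:slope}
\lim_{\lambda\searrow0}\lambda^{-1}(1-\Phi(\lambda\mu))=\|\mu\|_\beta.
\end{equation}
If a symmetric variable $\xi$ has $1-\E\,\e^{\ii\lambda\xi}\sim c|\lambda|$ as $\lambda\to0$, with $c>0$, then $\PP(|\xi|>r)\sim2c/(\pi r)$ \cite[Theorem~8.1.10]{BGT87}. This proves the claim when $\|\mu\|_\beta>0$. If $\|\mu\|_\beta=0$, then $M\equiv0$ and so $\tilde v(\mu)=0$.
\end{proof}

By \eqref{eq:dom} and Proposition~\ref{prop:levy}, we also have
\begin{equation}\label{eq:lower}
\E\big[\e^{-([M^\mu]_\infty-[M^\mu]_t)/2}\bigm|\F_t\big]\ge\exp\{-M_t^{|\mu|}\},\qquad\text{and in particular}\qquad\Phi(\mu)\ge\e^{-\|\mu\|}.
\end{equation}

We measure errors with the subadditive functional $\dd(\xi)=\E[1\wedge|\xi|]$. Note that $|\E\,\e^{-\xi/2}-\E\,\e^{-\xi'/2}|\le\dd(\xi-\xi')$ for $\xi,\xi'\ge0$. The next lemma is a form of Burkholder's weak-type inequality. We will also apply it conditionally, after a stopping time.

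\begin{lem}\label{lem:weak}
If $X,X'$ are continuous martingales with $\sup_t\E|X_t|\le a$ and $\sup_t\E|X'_t|\le a'$, then $\dd([X,X']_\infty)\le8\sqrt{aa'}$.
\end{lem}
\begin{proof}
Let $\tau$ be the first time that $|X|\ge r$. Then $\PP(\tau<\infty)\le a/r$ and $\E[X]_\tau\le ra$, so $\PP([X]_\infty>r^2)\le2a/r$. Integration gives $\dd([X]_\infty)\le4a$. Now use $|[X,X']|\le[hX]+[X'/h]$ and optimize over $h>0$.
\end{proof}

\section{Decorrelation and loss of memory}\label{sec:pairs}

In this section and the next, $\beta>\bc$. A \emph{cell} is a set $B_k=k+[0,1)^{1+d}$ with $k=(k_0,\dots,k_d)\in\Z^{1+d}$, where $k_0$ is the time coordinate. On a torus, the cells are $B_k=[k_0,k_0+1)\times\X$ with $k=k_0\in\Z$. The following proposition is proved in Appendix~\ref{sec:decay}.

\begin{prop}\label{prop:decay}
If $\nu$ is a probability measure on $B_k$, then $\E(M^\nu_t)^{1/2}\le C\e^{-c(t-k_0)}$ for $t\ge k_0$.
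\end{prop}

For the rest of the section, $\nu$ and $\nu'$ are probability measures on cells $B_k$ and $B_{k'}$, with $k_0\le k_0'$. We write $M,\rho$ and $M',\rho'$ for the corresponding processes.

\begin{prop}\label{prop:cross}
For all $w,w'\ge0$, we have $\dd(ww'[M,M']_\infty)\le C\sqrt{ww'}\,\e^{-c|k-k'|_\infty}$.
\end{prop}
\begin{proof}
Let $r=|k-k'|_\infty$ and $t=k_0+\kappa r$, for a small constant $\kappa\in(0,1)$. We claim that
\begin{equation}\label{eq:early}
\E[M,M']_t=\E[M_tM_t']-1\le C\e^{-cr}.
\end{equation}
If $k_0'-k_0=r$, then $M'_t=1$ and the left side vanishes. Otherwise the Brownian motions in (K3) start at distance at least $r-1$ and run for time at most $\kappa r$. For large $r$, this gives $\mathrm P(H>0)\le C\e^{-cr/\kappa}$. By Cauchy--Schwarz, $\mathrm E[\e^{\beta^2H}-1]\le C\e^{C\kappa r-cr/\kappa}$, which proves \eqref{eq:early} for small $\kappa$. For bounded $r$ the claim is immediate from (K3).

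Since $[M,M']_t\ge0$ and $1\wedge x\le\sqrt x$, \eqref{eq:early} bounds $\dd(ww'[M,M']_t)$ as required. By Lemma~\ref{lem:weak}, the times after $t$ contribute at most $8\sqrt{ww'}\,\E\sqrt{M_tM_t'}$. By H\"older's inequality, \eqref{eq:early} and Proposition~\ref{prop:decay},
\[
\E\sqrt{M_tM'_t}\le\big(\E[M_tM'_t]\cdot\E M_t^{1/2}\cdot\E(M_t')^{1/2}\big)^{1/3}\le C\e^{-cr}.\qedhere
\]
\end{proof}

The failure of $M$ and $M'$ to be proportional after an integer time $n$ is measured by
\[
D_n(\nu,\nu')=\sup_{t\ge n}\E\big[\,|M_tM'_n-M'_tM_n|\bigm|\F_n\big]\le2M_nM_n'.
\]

\begin{prop}\label{prop:memory}
There is $\theta\in(\frac12,1)$ such that $\E D_n(\nu,\nu')^\theta\le C\e^{-c(n-k_0)}$ for all $\nu,\nu'$ as above and all integers $n\ge k_0$.
\end{prop}
\begin{proof}
For $n>k_0'$, define
\[
\omega_n=\rho_n\otimes\rho_n'-\rho_n'\otimes\rho_n,\qquad\pi_n=\rho_n\otimes\rho_n'+\rho_n'\otimes\rho_n,\qquad J_n=\iint\pi_n\,|\omega_n/\pi_n|^m,
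\]
with an integer $m\ge2$ to be chosen. By the Markov property,
\[
D_n\le\|M_n'\rho_n-M_n\rho'_n\|_{L^1}\le\iint|\omega_n|.
\]
Since $\iint\pi_n=2M_nM'_n$, H\"older's inequality gives
\begin{equation}\label{eq:DJ}
D_n\le J_n^{1/m}(2M_nM'_n)^{1-1/m}.
\end{equation}
For $n\le k_0'$ we set $J_n=2M_nM'_n=2M_n$, so that \eqref{eq:DJ} still holds.

\emph{Step 1: for every $\eta>0$ there is an $m$ such that $\E J_n\le C\e^{\eta(n-k_0)}$.} By \eqref{eq:onestep}, $\E J_n\le C$ for $n\le k_0'+1$. Let $n>k_0'$. For fixed $y,y'$, put
\[
F(x,x')=K_{n,n+1}(x,y)K_{n,n+1}(x',y'),\qquad\chi(x,x')=\Big(1-\frac{F(x',x)}{F(x,x')}\Big)_+\in[0,1).
\]
The function $F-F\chi=\min\{F(x,x'),F(x',x)\}$ is symmetric, and $\omega_n$ is antisymmetric. (This is the cancellation behind the Karlin--McGregor formula.) Hence
\[
\omega_{n+1}(y,y')=\iint\omega_nF\chi\,\dif x\,\dif x',\qquad\pi_{n+1}(y,y')=\iint\pi_nF\,\dif x\,\dif x'.
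\]
Jensen's inequality for the probability density $\pi_nF/\pi_{n+1}(y,y')$ gives
\[
\big(\pi_{n+1}|\omega_{n+1}/\pi_{n+1}|^m\big)(y,y')\le\iint\pi_n|\omega_n/\pi_n|^m\,F\chi^m\,\dif x\,\dif x'.
\]
Therefore
\[
\E[J_{n+1}\mid\F_n]\le J_n\sup\kappa_m,\qquad\text{where }\kappa_m(x-x')=\E\iint F\chi^m\,\dif y\,\dif y'.
\]
By (K3), the function $\kappa_0=\E\iint F$ is continuous and, on $\R^d$, tends to $1$ at infinity. By Scheff\'e's lemma, $(x,x')\mapsto F$ is continuous into $L^1(\PP\otimes\dif y\,\dif y')$, so every $\kappa_m$ is continuous. Because $\chi<1$, we have $\kappa_m\searrow0$ pointwise, and hence locally uniformly by Dini's theorem. As $\kappa_m\le\kappa_0$, we get $\sup\kappa_m\le\e^\eta$ for large $m$.

\emph{Step 2: interpolation.} Take $\eta$ to be half of the rate in Proposition~\ref{prop:decay}, and fix $m$ accordingly. Let
\[
\theta=\frac{2m}{4m-1},\qquad a=\frac\theta m,\qquad b=\theta-a.
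\]
Then \eqref{eq:DJ} implies
\[
D_n^\theta\le2\,J_n^a\,(M_n^{1/2})^a\,M_n^{b-a/2}\,(M'_n)^b.
\]
The four exponents $a,a,b-a/2,b$ are positive and sum to $1$. Since $\E M_n=\E M_n'=1$, H\"older's inequality gives
\[
\E D_n^\theta\le2\big(\E J_n\cdot\E M_n^{1/2}\big)^a\le C\e^{-a\eta(n-k_0)}.\qedhere
\]
\end{proof}

\section{Cauchy approximation and scaling limits}\label{sec:approx}

For $\mu\in\M$, define
\[
Y_t^{\mu,T}=\E\big[\,|M^\mu_T|\bigm|\F_t\big],\qquad Y^\mu_t=\lim_{T\to\infty}Y_t^{\mu,T}.
\]
For $T\ge t$, the variable $Y_t^{\mu,T}$ increases with $T$ and lies between $|M_t^\mu|$ and $M_t^{|\mu|}$. So the limit holds in $L^2$, and $Y^\mu$ is a martingale. It has a continuous version because the filtration is Brownian. It starts at $\|\mu\|_\beta$, satisfies $|M^\mu|\le Y^\mu\le M^{|\mu|}$, and tends to $0$.

By the chaos expansion of $K$, the Malliavin derivative of $M_T^\mu$ at $(r,y)$, $r<T$, is $\beta\rho_r^\mu(y)M_T^{(r,y)}$. The chain rule and the Clark--Ocone formula \cite[Chapter~1]{Nua06} give, for $r<T$,
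\begin{equation}\label{eq:CO}
\dif Y^{\mu,T}_r=\beta\int_\X g_r^T(r,y)\rho_r^\mu(y)\,\dif U_r(y),\qquad g^T_r(z)=\E\big[\sgn(M^\mu_T)M_T^z\bigm|\F_r\big].
\end{equation}
Here $z\in[r,\infty)\times\X$, so that $|g_r^T|\le1$. Brackets converge in $L^1$ when martingales converge in $L^2$. Letting $T\to\infty$, we conclude that
\begin{equation}\label{eq:domY}
|[Y^\mu,Y^\nu]_\infty|\le[M^{|\mu|},M^{|\nu|}]_\infty.
\end{equation}

An \emph{$\ell$-box} is the union of the cells $B_k$ with $k$ in a lattice cube of side $\ell$.

\begin{lem}\label{lem:box}
There is $\zeta\in(0,\frac12)$ such that every $\mu$ carried by an $\ell$-box satisfies
\[
\dd\big([Y^\mu]_\infty-[M^\mu]_\infty\big)\le C\ell^C\|\mu\|^{1+\zeta}.
\]
\end{lem}
\begin{proof}
Write $M=M^\mu$, $\bar M=M^{|\mu|}$, $Y=Y^\mu$ and $w=\|\mu\|$. We may assume $0<w<1$. Decompose $\mu=\sum_i\pm w_i\nu_i$, with $|\mu|=\sum_iw_i\nu_i$, using at most $2\ell^{d+1}$ probability measures $\nu_i$, each on a single cell. Split
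\[
M_t=\frac{M_n}{\bar M_n}\bar M_t+\frac{M_t\bar M_n-\bar M_tM_n}{\bar M_n}
\]
and expand the last numerator bilinearly. This gives $Y_n\le|M_n|+\bar M_n^{-1}\sum_{i,j}w_iw_jD_n(\nu_i,\nu_j)$. Since $Y_n+|M_n|\le2\bar M_n$, we get
\[
Y_n^2-M_n^2\le2w^2\sum_{i,j}D_n(\nu_i,\nu_j).
\]
Let $n_0$ be the time at which the box begins. For each pair $i,j$, fewer than $\ell$ integers $n\ge n_0$ precede both cells, and for these $D_n\le2$. Proposition~\ref{prop:memory} covers all other $n$. Hence
\begin{equation}\label{eq:sum}
\sum_{n\ge n_0}\E(Y_n^2-M_n^2)^\theta\le C\ell^{2d+3}w^{2\theta}.
\end{equation}

Let $\sigma$ be the first time that $\bar M=w^{1/2}$, and let $\tau=\lceil\sigma\rceil$. Then $\PP(\tau<\infty)\le w^{1/2}$. By \eqref{eq:onestep} at time $\sigma\wedge n$, we have $\E\bar M_{\tau\wedge n}^2\le C\,\E\bar M_{\sigma\wedge n}^2\le Cw^{3/2}$ for every integer $n$. As $\bar M$ dominates $|M|$ and $Y$,
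\[
\E[M]_\tau+\E[Y]_\tau\le Cw^{3/2}.
\]
After time $\tau$ we use $[Y]-[M]=[Y-M,Y+M]$, where both martingales on the right are nonnegative. By Lemma~\ref{lem:weak}, H\"older's inequality and \eqref{eq:sum}, these times contribute at most
\[
8\,\E\big[(Y_\tau^2-M_\tau^2)^{1/2};\tau<\infty\big]\le C\ell^Cw\,\PP(\tau<\infty)^{1-1/(2\theta)}.
\]
The lemma follows with $\zeta=\frac12-\frac1{4\theta}$, which is positive because $\theta>\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{enu:approx})]
Let $b\ge2$ be an integer. Tile space-time by $b^2$-boxes, and remove from each box the last $b$ layers of cells in every coordinate of $k$. By averaging over translates, we can place the tiling so that the removed cells have $|\mu|$-mass at most $(d+1)\|\mu\|/b$. Let $\mu^j$ be the restrictions of $\mu$ to the trimmed boxes. Set $\mu'=\sum_j\mu^j$ and $Y=\sum_jY^{\mu^j}$; these sums are finite. Lemma~\ref{lem:weak} gives
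\[
\dd\big([M^\mu]_\infty-[M^{\mu'}]_\infty\big)=\dd\big([M^{\mu-\mu'},M^{\mu+\mu'}]_\infty\big)\le Cb^{-1/2}\|\mu\|.
\]
Let $\nu_k$ be the restriction of $|\mu|$ to $B_k$. By \eqref{eq:dom} and \eqref{eq:domY},
\[
\big|[M^{\mu'}]_\infty-[Y]_\infty\big|\le\sum_j\big|[M^{\mu^j}]_\infty-[Y^{\mu^j}]_\infty\big|+2\sum_{|k-k'|_\infty>b}[M^{\nu_k},M^{\nu_{k'}}]_\infty.
\]
Apply $\dd$. Since $\|\mu^j\|\le b^{2d+2}\|\mu\|_\loc$, Lemma~\ref{lem:box} bounds the contribution of the first sum by $Cb^C\|\mu\|_\loc^\zeta\|\mu\|$. By Proposition~\ref{prop:cross} and $2\sqrt{ww'}\le w+w'$, the second sum contributes at most $C\e^{-cb}\|\mu\|$. Now \eqref{eq:Phi} and Proposition~\ref{prop:levy}, applied to $Y$, yield
\begin{equation}\label{eq:blocks}
\Big|\Phi(\mu)-\exp\Big\{-\sum_j\|\mu^j\|_\beta\Big\}\Big|\le C\|\mu\|\big(b^{-1/2}+b^C\|\mu\|_\loc^\zeta\big).
\end{equation}

The same tiling serves for $\lambda\mu$. Apply \eqref{eq:blocks} to $\lambda\mu$, divide by $\lambda$, and let $\lambda\searrow0$. By \eqref{eq:slope}, we obtain
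\begin{equation}\label{eq:additive}
\Big|\,\|\mu\|_\beta-\sum_j\|\mu^j\|_\beta\Big|\le Cb^{-1/2}\|\mu\|.
\end{equation}
So the exponential in \eqref{eq:blocks} may be replaced by $\e^{-\|\mu\|_\beta}$. If $0<\|\mu\|_\loc<1$, the choice $b=\lceil\|\mu\|_\loc^{-2\delta}\rceil$ with a small constant $\delta>0$ gives \eqref{eq:main}. If $\|\mu\|_\loc\ge1$, then \eqref{eq:main} holds because both terms on its left side lie in $[\e^{-\|\mu\|},1]$, by \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
For part (\ref{enu:deloc}), apply \eqref{eq:main} to $\lambda\mu_n$ for each $\lambda\in\R$.

For part (\ref{enu:white}), let $\mu_n$ be the image of $f(z)\,\dif z$ under $A_n$. Then $\|\mu_n\|=\|f\|_{L^1}$ and $\|\mu_n\|_\loc\to0$, so it suffices to prove $\|\mu_n\|_\beta\to\|f\|_{L^1}$. Fix $b$ and apply \eqref{eq:additive} to $\mu_n$. A piece that is not mixed has $\|\mu_n^j\|_\beta=\|\mu_n^j\|$. If a piece is mixed, then $f$ changes sign on the preimage of its box, whose diameter tends to $0$. By uniform continuity of $f$, the mixed pieces together have total variation $o(1)$. Hence $\liminf_n\|\mu_n\|_\beta\ge(1-Cb^{-1/2})\|f\|_{L^1}$, and we let $b\to\infty$.
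\end{proof}

\section{Failure of the exact Cauchy law}\label{sec:not}

The variable $\tilde v(\mu)$ is symmetric. By \eqref{eq:slope}, it is therefore Cauchy only if
\begin{equation}\label{eq:ifCauchy}
\Phi(\lambda\mu)=\e^{-\lambda\|\mu\|_\beta}\qquad\text{for all }\lambda>0.
\end{equation}

\subsection{White noise}
\begin{proof}[Proof of Theorem~\ref{thm:not}(\ref{enu:notwhite})]
We drop the superscript $\mu$. Since $R=\delta$, \eqref{eq:CO} gives, for $t\le T$,
\begin{equation}\label{eq:gap}
[M]_t-[Y^T]_t=\beta^2\int_{-\infty}^t\int_\X\big(1-g_r^T(r,y)^2\big)\rho_r(y)^2\,\dif y\,\dif r.
\end{equation}
Letting $T\to\infty$ shows that $[M]-[Y]$ is nondecreasing. Hence $\Phi(\mu)\le\E\,\e^{-[Y]_\infty/2}=\e^{-\|\mu\|_\beta}$. Suppose that equality holds, so that $[M]\equiv[Y]$. We show that $\mu$ is not mixed, which by \eqref{eq:ifCauchy} proves both claims.

\emph{Step 1: $\|\mu\|_\beta=|m_\mu|$.} The mean of \eqref{eq:gap} now tends to $0$ as $T\to\infty$. So along some sequence of $T$, we have $|g_r^T(r,y)|\to1$ for almost every $(\omega,r,y)$ with $\rho_r(y)\ne0$. We take the version of $g_r^T$ obtained by integrating out the noise after time $r$. Let $z,z'\in[r,\infty)\times\X$, let $t$ be later than both, and let $A>0$. Since $0\le1\mp\sgn M_T\le2$, for $T\ge t$ we have
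\[
1\mp g_r^T(z')\le A\big(1\mp g_r^T(z)\big)+2\,\E\int(\rho_t^{z'}-A\rho_t^z)_+.
\]
The last term does not depend on $T$, and it tends to $0$ as $A\to\infty$ because $\rho_t^z>0$. So if $g_r^T\to\pm1$ at one point along a subsequence, then it has the same limit at every point. Since $Y_r^T=\int g_r^T\,\dif\mu_r$, it follows that $Y_r=|M_r|$ for almost every $(\omega,r)$ with $\rho_r\not\equiv0$.

Thus $[M]=[Y]$ does not increase while $Y>|M|$. If $\|\mu\|_\beta>|m_\mu|$, both martingales would be constant until the first time that $Y=|M|$, and hence forever. This contradicts $Y_t\to0$.

\emph{Step 2: $\mu$ has one sign.} Replacing $\mu$ by $-\mu$ if necessary, we get $\E|M_t|=\E M_t$ from Step 1. So $M_t\ge0$ a.s.\ for every $t$. Given $0\le f\in\mathcal C_{\mathrm c}^\infty(\R\times\X)$, let
\[
h=-\frac{(\partial_t+\frac12\Delta)f}{\beta(1+f)}.
\]
The inequality $M_t\ge0$ survives the Cameron--Martin shift $\dif U\to\dif U+h\,\dif t$. After the shift, for $z=(s,x)$ and $t$ large, the mean of $M_t^z$ is $\mathrm E_z\exp\{\beta\int_s^th(r,X_r)\,\dif r\}$. By the Feynman--Kac formula this equals $1+f(z)$. Hence $\int(1+f)\,\dif\mu\ge0$ for all such $f$, which forces $\mu\ge0$.
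\end{proof}

\subsection{Smooth noise}
Now $[M]-[Y]$ need not be monotone, and we compare the behavior of $\Phi(\lambda\mu)$ at $\lambda=0$ and at $\lambda=\infty$ instead. Let $\mu=\sum_i\gamma_i\delta_{(0,x_i)}$ be as in Theorem~\ref{thm:not}(\ref{enu:notsmooth}). Constants may now depend on $\mu$. We identify measures at a single time with measures on $\X$. The Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
\rho_t^\mu=\sum_i\gamma_i\,\mathrm E_{x_i}\big[\mathcal E_t(X)\delta_{X_t}\big],\qquad\mathcal E_t(X)=\exp\Big\{\beta\int_0^t\dif U_r(X_r)-\tfrac12\beta^2R(0)t\Big\}.
\end{equation}

Let $\Sigma=(R(x_i-x_j))_{i,j}$ and $|p|_\Sigma^2=p\cdot\Sigma p$. For a control $w\in L^2_\loc([0,\infty);\R^n)$, let $p$ solve $\dot p_i=p_i(\Sigma w)_i$ with $p(0)=\gamma$. Define
\[
I_S(w)=\frac12\int_0^S\big(|w|_\Sigma^2+|p|_\Sigma^2\big)\,\dif s,\qquad\Lambda(\gamma)=\inf\big\{I_\infty(w):p(s)\to0\text{ as }s\to\infty\big\}.
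\]
The quantity $\Lambda(\gamma)$ does not depend on $\beta$.

\begin{lem}\label{lem:LD}
We have $\lim_{\lambda\to\infty}-\lambda^{-1}\log\Phi(\lambda\mu)=\Lambda(\gamma)$.
\end{lem}
\begin{proof}
Fix $S\ge1$, let $t(s)=s/(\beta^2\lambda)$, and put
\[
F_\lambda=\lambda[M^\mu]_{t(S)}=\int_0^S\|\rho^\mu_{t(s)}\|_R^2\,\dif s,\qquad W_\lambda=\frac1S\int_0^SM^{|\mu|}_{t(s)}\,\dif s.
\]
By \eqref{eq:lower}, $\Phi(\lambda\mu)\ge\E\exp\{-\lambda F_\lambda/2-\lambda M^{|\mu|}_{t(s)}\}$ for each $s\le S$. Averaging over $s$ and using Jensen's inequality, we obtain
\begin{equation}\label{eq:sandwich}
\E\,\e^{-\lambda(F_\lambda/2+W_\lambda)}\le\Phi(\lambda\mu)\le\E\,\e^{-\lambda F_\lambda/2}.
\end{equation}

The process $\xi_i(s)=\beta\int_0^{t(s)}\dif U_r(x_i)$ is a Brownian motion with covariance $\Sigma/\lambda$. Set $p_i^\lambda=\gamma_i\e^{\xi_i}$. In this paragraph, constants may depend on $S$. For a fixed path $X$ from $x_i$, the Gaussian variables $\log\mathcal E_{t(s)}(X)$ and $\xi_i(s)$ have means and variances $O(1/\lambda)$. So their exponentials are bounded in $L^{4\lambda}(\PP)$. Their difference has variance at most $C\lambda^{-1}\sup_{r\le t(S)}|X_r-x_i|^2$, and hence $L^{4\lambda}$ norm at most $C(\lambda^{-1}+\sup_{r\le t(S)}|X_r-x_i|)$. Also $\|\delta_x-\delta_y\|_R\le C|x-y|$. By \eqref{eq:FK} and Minkowski's inequality, both
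\[
\Big\|\rho^\mu_{t(s)}-\sum_ip_i^\lambda(s)\delta_{x_i}\Big\|_R\qquad\text{and}\qquad M^{|\mu|}_{t(s)}-|p^\lambda(s)|_1
\]
are $O(\lambda^{-1/2})$ in $L^{2\lambda}$. It follows that $F_\lambda-\int_0^S|p^\lambda|_\Sigma^2$ and $W_\lambda-S^{-1}\int_0^S|p^\lambda|_1$ are $O(\lambda^{-1/2})$ in $L^\lambda$. Each exceeds a given $\eta>0$ in absolute value with probability at most $(C\lambda^{-1/2}/\eta)^\lambda$, which is superexponentially small.

We may thus replace $F_\lambda$ and $W_\lambda$ in \eqref{eq:sandwich} by these nonnegative continuous functionals of $\xi$. By Schilder's theorem and Varadhan's lemma \cite{DZ98}, every limit point of $-\lambda^{-1}\log\Phi(\lambda\mu)$ lies between
\[
\inf_wI_S(w)\qquad\text{and}\qquad\inf_w\Big\{I_S(w)+\frac1S\int_0^S|p|_1\,\dif s\Big\}.
\]
As $S\to\infty$, the upper limit of the second quantity is at most $\Lambda(\gamma)$.

The first quantity is at most $\|\mu\|$, by \eqref{eq:lower}. So for a near-minimizer there is $s_0\le S$ with $|p(s_0)|_\Sigma^2\le C/S$. Since $\int R>0$, the Fourier representation of $|q|^2_\Sigma$ shows that $\Sigma q=0$ implies $\sum_iq_i=0$. Hence there is a vector $a$ with $\Sigma a=(1,\dots,1)$. After time $s_0$, switch to the control $w(s_0+s)=-a/(s+\sqrt S)$. Then $p(s_0+s)=p(s_0)\sqrt S/(s+\sqrt S)\to0$, at an additional cost $O(S^{-1/2})$. Therefore $\Lambda(\gamma)\le\inf_wI_S(w)+CS^{-1/2}$, which completes the proof.
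\end{proof}

Weak monotonicity in the next lemma is the usual convex ordering of partition functions in $\beta$. We need it to be strict.

\begin{lem}\label{lem:strict}
The function $\beta\mapsto\|\mu\|_\beta$ is strictly increasing.
\end{lem}
\begin{proof}
Let $\beta'=(\beta^2+b^2)^{1/2}$ with $b>0$, and let $U^1,U^2$ be independent copies of $U$. For $j=1,2$, let $\rho^j$ be the solution from $\mu$ with $\beta U$ replaced by $\beta U+bU^j$. It has the law of the solution at parameter $\beta'$, and $\E[\rho_t^j\mid U]=\rho^\mu_t$. The same is true for any initial measure, so $\|\cdot\|_\beta\le\|\cdot\|_{\beta'}$. By \eqref{eq:harm} and Jensen's inequality,
\[
2\|\mu\|_\beta\le\E\|\rho_t^1+\rho_t^2\|_\beta\le\E\|\rho^1_t\|_\beta+\E\|\rho^2_t\|_\beta\le2\|\mu\|_{\beta'}.
\]
Suppose that $\|\mu\|_\beta=\|\mu\|_{\beta'}$. Then, for each $t>0$,
\begin{equation}\label{eq:flat}
\|\rho_t^1+\rho_t^2\|_\beta=\|\rho_t^1\|_\beta+\|\rho_t^2\|_\beta\qquad\text{a.s.}
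\end{equation}
Label the points so that $\gamma_1>0>\gamma_2$, and fix $A>0$. Add $t^{-1}AR(x-x_j)\,\dif r$ to $b\,\dif U_r^j(x)$ for $r\in[0,t]$. This is a Cameron--Martin shift, so \eqref{eq:flat} still holds. Its effect in \eqref{eq:FK} is a factor $\exp\{At^{-1}\int_0^tR(X_r-x_j)\,\dif r\}$. By \eqref{eq:cont}, the shifted solutions satisfy
\[
\lim_{t\searrow0}\E\Big\|\rho_t^j-\sum_i\gamma_i\e^{AR(x_i-x_j)}\delta_{x_i}\Big\|_\beta=0.
\]
Pass to this limit in \eqref{eq:flat}, divide by $\e^{AR(0)}$, and let $A\to\infty$. We get $\|\gamma_1\delta_{x_1}+\gamma_2\delta_{x_2}\|_\beta=|\gamma_1|+|\gamma_2|$, contrary to \eqref{eq:cont}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:not}(\ref{enu:notsmooth})]
By \eqref{eq:ifCauchy} and Lemma~\ref{lem:LD}, the variable $\tilde v(\mu)$ can be Cauchy only if $\|\mu\|_\beta=\Lambda(\gamma)$. Lemma~\ref{lem:strict} then gives (a).

For (b) and (c) we show that $\Lambda(\gamma)>\|\mu\|_\beta$. Let $\Psi$ be a $\mathcal C^1$ function on the open orthant containing $\gamma$, tending to $0$ at the origin. Suppose that $q=(p_i\partial_i\Psi(p))_i$ satisfies $|q|_\Sigma\le|p|_\Sigma$ everywhere. Along any controlled path,
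\[
-\frac{\dif}{\dif s}\Psi(p)=-q\cdot\Sigma w\le\tfrac12\big(|w|_\Sigma^2+|p|_\Sigma^2\big).
\]
Hence $\Lambda(\gamma)\ge\Psi(\gamma)$. In case (b), the function $\Psi(p)=|p|_1$ qualifies, and so $\Lambda(\gamma)\ge\|\mu\|>\|\mu\|_\beta$.

For (c), take $n=2$ and $r=R(x_1-x_2)/R(0)\in[0,1)$. Choose an integer $k\ge1/(1-r)$. For $p=(a,-b)$ with $a,b>0$, let
\[
\Psi(p)=a-b+\varphi,\qquad\varphi=\frac{b^{k+1}}{(2k+1)^2(a+b)^k}.
\]
Then $q=p+\varphi\,y$, where $y=\big(-\frac{ka}{a+b},\,1+\frac{ka}{a+b}\big)$. We have
\[
y\cdot\Sigma p=R(0)\big(ra-b-k(1-r)a\big)\le-R(0)b,\qquad\varphi|y|_\Sigma^2\le R(0)b.
\]
Thus $|q|_\Sigma\le|p|_\Sigma$, and $\Lambda(1,-\eps)\ge1-\eps+c\eps^{k+1}$ for $\eps\le1$. On the other hand, with $K_i=K_{0,1}(x_i,\cdot)$, \eqref{eq:harm} gives
\[
\|\delta_{x_1}-\eps\delta_{x_2}\|_\beta\le1-\eps+2\,\E\int(\eps K_2-K_1)_+\le1-\eps+2\eps^{k+2}\,\E\int K_2^{k+2}K_1^{-k-1}.
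\]
By the Feynman--Kac formula and Jensen's inequality, $K_{0,1}/G_1$ has bounded moments of every positive and negative order. So the last expectation is at most a constant times $\int G_1(\cdot-x_2)^{k+2}G_1(\cdot-x_1)^{-k-1}<\infty$. Therefore $\|\delta_{x_1}-\eps\delta_{x_2}\|_\beta<\Lambda(1,-\eps)$ for small $\eps$.
\end{proof}

\appendix
\section{Exponential decay above the critical point}\label{sec:decay}

For lattice polymers, the analogue of Proposition~\ref{prop:decay} is due to Junk and Lacoin \cite{JL24,JL25}. Hong, Xiong and Xu \cite{HXX26} carried it over to Brownian polymers in $d\ge3$ with covariance $(1+|x|^2)^{-a/2}$, $a>2$. These statements do not cover our covariances, so we give a proof. It follows the strategy of \cite{JL24}, with the finite-size criterion of \cite{CV06}.

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
\emph{Step 1: a finite-size criterion.} Let $Q_j=j+[0,1)^d$ be the unit cubes of $\X$; a torus has just one. Put
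\[
a_t=\sup_{\nu\in\mathcal P}\sum_j\E\,\rho_t^\nu(Q_j)^{1/2}.
\]
The Markov property and subadditivity of the square root give $a_{s+t}\le a_sa_t$. Also $\E(M_t^\nu)^{1/2}$ is nonincreasing in $t$, and at most $a_t$ for $\nu\in\mathcal P$. If $\nu$ is a probability measure on $B_k$, then $\sum_j\E\,\rho^\nu_{k_0+1}(Q_j)^{1/2}\le C$ by Jensen's inequality. So it suffices to find one $T$ with $a_T<1$.

On a torus, such a $T$ exists by Lemma~\ref{lem:ext}, since $\E M_t^{1/2}\le(2\E[1\wedge M_t])^{1/2}$. On $\R^d$, Jensen's inequality bounds the terms with $|j|>T$ by $C\e^{-cT}$ in total. So we need only show that
\begin{equation}\label{eq:goal}
\liminf_{T\to\infty}\,T^d\sup_{\nu\in\mathcal P}\E(M_T^\nu)^{1/2}=0.
\end{equation}

\emph{Step 2: a test function.} There are $c_1>0$ and a continuous $\psi\colon\R^d\to(0,1]$, vanishing at infinity, with
\[
\Delta\psi+\beta^2R\psi\ge c_1\beta^2R.
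\]
For white noise, take $\psi(x)=\e^{-\beta^2|x|/4}$. For smooth noise, take the ground state of $\Delta+\beta^2R$, which exists as soon as this operator has positive spectrum. For $d\le2$ it always does \cite{Sim76}. For $d\ge3$, suppose that $\Delta+\beta^2R\le0$. Then for every $\beta'<\beta$, the Birman--Schwinger operator $\beta'^2R^{1/2}(-\Delta)^{-1}R^{1/2}$ has norm less than $1$. The Neumann series for $\mathrm E\exp\{\beta'^2\int_0^\infty R(X_r-X_r')\,\dif r\}$ therefore converges. By (K3), $M^z$ is then bounded in $L^2$ at every parameter $\beta'<\beta$, which contradicts $\beta>\bc$.

\emph{Step 3: a large mass is localized.} Let $\nu\in\mathcal P$ and $S_t=\iint\psi(x-y)\rho_t^\nu(x)\rho_t^\nu(y)\,\dif x\,\dif y$, so that $0\le S_t\le M_t^2$. By (K3), the It\^o--Tanaka formula for $\psi(X-X')$, and the Markov property, $S-c_1M^2$ is a continuous submartingale. Let $L\ge2$, and let $\sigma$ be the first time that $M=L$. Since $M_t\to0$, we have $\PP(\sigma<\infty)=1/L$, and optional stopping gives
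\[
\E[S_\sigma;\sigma<\infty]\ge c_1(L-1)\ge c_1L/2.
\]
Let $W=\max_j\rho_\sigma^\nu(Q_j)\le L$. Because $\psi$ vanishes at infinity, $S_\sigma\le c_1L^2/4+CLW$. Hence $\E[W;\sigma<\infty]\ge3\kappa$, for some $\kappa\in(0,\frac13]$ independent of $L$ and $\nu$. The event $\{W<\kappa L\}$ contributes at most $\kappa$ to this mean. The event $\{n<\sigma<\infty\}$ contributes at most $\E[L\wedge M_n]$. By Lemma~\ref{lem:ext}, this is at most $\kappa$ for some integer $n=n(L)$ independent of $\nu$. Thus
\[
\PP(\sigma\le n,\ W\ge\kappa L)\ge\kappa/L.
\]
Restart from the mass in the heaviest cube, and repeat $m$ times. The strong Markov property gives $\PP(\sup_{t\le mn}M_t\ge(\kappa L)^m)\ge(\kappa/L)^m$. By optional stopping,
\begin{equation}\label{eq:tilt}
\E\Big[M_{mn}^\nu;\ \sup_{t\le mn}M_t^\nu\ge(\kappa L)^m\Big]\ge\kappa^{2m}\qquad\text{for all }\nu\in\mathcal P,\ m\ge1.
\end{equation}
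We now fix $L=\kappa^{-9d-5}$, and with it $n$.

\emph{Step 4: a change of measure.} Let $f(y)=\mathbf 1_{Q_0}(y)\min_{x\in[0,1]^d}K_{0,1}(x,y)$. Choose $\eta>0$ with $\PP(\int f\ge\eta)\ge\frac12$. Put $h=mn+1$ and
\[
A=\Big\{\sup_{t\le h}M_t^{(0,0)}\ge\eta(\kappa L)^m\Big\},\qquad\text{so that}\qquad\PP(A)\le\eta^{-1}(\kappa L)^{-m}.
\]
For $x\in Q_0$, both $M^{(0,x)}$ and $M^{(0,0)}$ dominate the mass of the solution started from $f$ at time $1$. So \eqref{eq:tilt} gives
\begin{equation}\label{eq:block}
\E[M_h^{(0,x)};A^{\mathrm c}]\le1-\eta\kappa^{2m}/2.
\end{equation}
Let $q=\lceil\kappa^{-3m}\rceil$ and $T=qh$. Let $A_{i,j}$ be the translate of $A$ by $(ih,j)$, and let $A^*$ be the union of these events over $0\le i<q$ and $|j|_\infty\le T$. By the choice of $L$, as $m\to\infty$,
\[
\PP(A^*)\le CT^{d+1}(\kappa L)^{-m}=o(T^{-2d}).
\]
Next write $M^\nu_T=\int\nu(\dif x_0)\prod_{i<q}K_{ih,(i+1)h}(x_i,x_{i+1})\,\dif x_{i+1}$. Sequences with some $|x_i|_\infty>T$ contribute at most $C\e^{-cT}$ to its mean. For the others, bound the indicator of $(A^*)^{\mathrm c}$ by the product of the indicators of $A_{i,\lfloor x_i\rfloor}^{\mathrm c}$. Different time blocks are independent, so we can integrate out $x_q,x_{q-1},\dots$ in turn using \eqref{eq:block}. This gives
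\[
\E[M_T^\nu;(A^*)^{\mathrm c}]\le(1-\eta\kappa^{2m}/2)^q+C\e^{-cT}=o(T^{-2d}).
\]
By Cauchy--Schwarz, $\E(M^\nu_T)^{1/2}\le\PP(A^*)^{1/2}+\E[M_T^\nu;(A^*)^{\mathrm c}]^{1/2}$. This proves \eqref{eq:goal}.
\end{proof}

\end{document}
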